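# Sublinear Root Finding: All Complex Roots of Black Box Polynomials and Nonsymmetric Eigenvalues

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine, up to logarithmic factors, how many evaluations of a complex polynomial of degree $n$ are needed to approximate all of its roots. For roots in the unit disc, we give a randomized algorithm that makes $O(\varepsilon^{-2}\log^3(n/\varepsilon))$ evaluations and returns all $n$ roots, with multiplicity, each to within $\varepsilon$. Earlier methods make at least $n$ evaluations. We show that $\Omega(\min\{n,\varepsilon^{-2}\})$ are necessary. The same algorithm finds the $m$ roots in a given disc from $O(m\log^3(n/\varepsilon))$ low precision evaluations, a bound that Pan obtained, up to logarithmic factors, only for random roots.

For the largest modulus of a root, we show that the number of evaluations needed is $\Theta(\varepsilon^{-1}\log n)$ for all small $\varepsilon\ge n^{-0.99}$. As an application, we approximate the spectrum of a banded nonsymmetric integer matrix to any fixed forward error, relative to its norm, in nearly linear time. Our starting point is the idea of Louis and Vempala that a finite difference of order $\log n$ suppresses distant roots.

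## 1 Introduction

A monic polynomial $f$ of degree $n$ is determined by $n$ of its values, so $n$ evaluations suffice to find its roots $\lambda_1,\dots,\lambda_n$. We ask whether far fewer suffice when each root is wanted only to within $\varepsilon$. This matters when the degree is huge or the coefficients are out of reach. For example, a straight-line program of length $s$ can define a polynomial of degree $2^s$.

Louis and Vempala [LV16] found the largest root of a *real rooted* polynomial from $O(\log n\log(1/\varepsilon))$ evaluations. They take a finite difference of order $k\approx\log n$ of $f'/f$. This gives the power sum
$$g_k(z)=\sum_i (z-\lambda_i)^{-k},$$
in which the nearest root outweighs all the roots that are twice as far away. They do not treat complex roots, or more than one root.

Pan [Pan23] posed these extensions as Problem 1bb (find all roots) and Problem 1bb$_m$ (find the $m$ roots in an isolated disc). Up to logarithmic factors, his algorithm makes $m^2$ evaluations in the worst case and $m$ when the roots are random. To our knowledge, no algorithm for either problem was known to need fewer evaluations than there are roots.

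**Computational Model.** Our algorithms query points with $O(\log(n/\varepsilon))$ bits. From each query they need only $\ln|f(z)|$, to an additive error that is a fixed power of $\varepsilon/n$. Our lower bounds hold even for algorithms that query arbitrary complex points and receive $f(z)$ exactly.

**Matrix Eigenvalues.** The eigenvalues of a nonsymmetric matrix can be very sensitive. Changing a corner entry of an $n\times n$ Jordan block by $2^{-n}$ moves each eigenvalue by $1/2$, so a small backward error says little about where they are. The characteristic polynomial does locate them, but it can have order $n^2$ bits even for a tridiagonal matrix. A single value of it has only about $n$ bits.

### 1.1 Our results

Write $D(c,r)$ for the closed disc with center $c$ and radius $r$.

**Theorem 1.1.** *Let $f\neq0$ have degree at most $n$, and let $\varepsilon\in(0,1/2]$. Let $N$ be the least positive integer such that $N$ discs of radius $\varepsilon$ cover the roots in $D(0,2)$. There is a randomized algorithm, not given $N$, that makes $O(N\log^3(n/\varepsilon))$ queries and achieves the following with probability at least $9/10$.*

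*(a) It finds a set $Z$ such that every root in $D(0,1)$ is within $\varepsilon$ of $Z$, and every point of $Z$ is within $\varepsilon$ of a root.*

*(b) Suppose that no root satisfies $1<|\lambda|\le2$, and let $\lambda_1,\dots,\lambda_m$ be the roots in $D(0,1)$, listed with multiplicity. Then it finds $x_1,\dots,x_m$, given as $O(N)$ points with multiplicities, such that $|x_i-\lambda_i|\le\varepsilon$ for every $i$ after reordering.*

We always have $N=O(\varepsilon^{-2})$. So for fixed $\varepsilon$, all $n$ roots are found from $O(\log^3n)$ queries, and not one of them is misplaced. In (b) we also have $N\le\max\{m,1\}$, which gives a worst case bound nearly linear in $m$ for Problem 1bb$_m$.

The modulus of a single root costs less.

**Theorem 1.2.** *Let $f$ have degree $n$ and all its roots in $D(0,1)$. For any given $\ell$, the $\ell$-th smallest modulus of a root can be found to within $\varepsilon$, with probability at least $9/10$, from $O(\varepsilon^{-1}\log n)$ queries.*

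**Theorem 1.3.** *Consider monic polynomials of degree $n$ with all roots in $D(0,1)$. There are constants $n_0$ and $\varepsilon_0>0$ such that the following hold for $n\ge n_0$ and $\varepsilon\le\varepsilon_0$. Randomized algorithms are required to succeed with probability $2/3$.*

*(a) A deterministic algorithm needs $n$ queries to find the largest modulus of a root to within $\varepsilon$.*

*(b) A randomized algorithm needs $\Omega(\min\{n,\varepsilon^{-2}\})$ queries to find all roots to within $\varepsilon$.*

*(c) If $\varepsilon\ge(\ln n)^7/n$, a randomized algorithm needs $\Omega(\varepsilon^{-1}\log(n\varepsilon))$ queries to find the largest modulus of a root to within $\varepsilon$.*

Thus Theorem 1.1 is optimal up to its logarithmic factor, whose exact power we do not determine. For the largest modulus, Theorem 1.2 is optimal up to a constant when $n^{-0.99}\le\varepsilon\le\varepsilon_0$. In particular, the $\log(1/\varepsilon)$ dependence of [LV16] cannot be extended to complex roots.

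**Theorem 1.4.** *Let $A$ be an $n\times n$ matrix of $b$-bit integers with constant bandwidth. With probability at least $9/10$, its $n$ eigenvalues can be found to within $\varepsilon\|A\|_\infty$ in $\tilde O(nb\,\varepsilon^{-2})$ bit operations, and its spectral radius to the same accuracy in $\tilde O(nb\,\varepsilon^{-1})$. For dense matrices the same bounds hold in expectation, with $n^\omega$ in place of $n$.*

No assumption is made on the conditioning of the eigenvalues. The constants in our bounds are large, and we have not tried to reduce them.

### 1.2 Related work

Black box methods for complex roots usually integrate $f'/f$ around a circle [DL67, IP22, Pan23]. Micheas [Mic26] estimates such contour integrals by sampling. Logarithmically many nodes give the exact number of roots inside the circle if no root is near it, but the count can fail otherwise [IP22]. Pan [Pan22] also evaluates the Dandelin–Graeffe root-squaring transform through a black box. We use the same transform. What is new in Section 2 is a guarantee that holds however many roots lie near the circle.

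**Explicit polynomials.** When the coefficients are given, there are fast algorithms for the root moduli [Sch82] and for the roots [Pan02, BSSY18]. They read all the coefficients. For real rooted polynomials, a few leading coefficients already approximate the largest root [AOSS18].

**Logarithmic potentials.** The Laplacian of $\frac1{2\pi}\ln|f|$ is the counting measure of the roots. Tao and Vu [TV15] combine this identity with random sampling to study random polynomials. In the worst case, plain sampling at few points leaves errors much larger than one root.

**Borrowed tools.** We use Weyl's subdivision scheme [Wey24], the Laplacian of Gaussian filter [MH80], and Ewald's splitting of a potential into a smooth part and a local part [Ewa21]. Our rounding along a spanning tree is familiar from the capacitated $k$-center problem [KS00].

### 1.3 Preliminaries

**Assumption 1.5.** We take $n\ge2$. An affine change of variable turns any disc into $D(0,1)$, so the theorems apply to a disc of radius $\gamma$ with $\varepsilon$ replaced by $\varepsilon/\gamma$.

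**Notation.** Roots are counted with multiplicity, and $\nu(c,r)$ is the number of roots in $D(c,r)$. We write $u_+=\max\{u,0\}$, and $\mathrm i$ is the imaginary unit. The exponent of matrix multiplication is $\omega$, and $\tilde O$ hides powers of $\log(nb/\varepsilon)$. Throughout,
$$L=\lceil C\ln n\rceil$$
for a sufficiently large absolute constant $C$.

## 2 The basic circle count

Let $\zeta=e^{2\pi\mathrm i/k}$. The identity
$$\sum_{j=0}^{k-1}\ln\frac{|f(z+\zeta^ju)|}{|f(z)|}=\sum_\lambda\ln\Big|1-\Big(\frac{u}{\lambda-z}\Big)^k\Big|$$
describes a finite difference of order $k$. For small $u$ its leading term is $-\operatorname{Re}\big((-u)^kg_k(z)\big)$. With complex roots, the terms of $g_k$ can cancel: the polynomial $z^n-1$ has $g_k(0)=0$ for $1\le k<n$.

We therefore take $u$ large enough for the circle to pass among the roots, and we choose it at random. Distant roots are still suppressed, while a root well inside the circle now contributes with a definite sign.

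> **Algorithm 2.1 (Circle Count).**
>
> **Input:** a center $c$, a radius $r$, and $\delta\in(0,1]$.
>
> 1. Set $k=\lceil5L/\delta\rceil$. Choose $t_1\in[L,2L]$, $t_2\in[3L,4L]$ and $\theta\in[0,2\pi)$ uniformly and independently.
> 2. For $t=t_1,t_2$, compute $Y(t)=\sum_{j=0}^{k-1}\ln\big|f\big(c+r\,e^{(t+\mathrm i\theta+2\pi\mathrm ij)/k}\big)\big|$.
> 3. Output the integer nearest to $\big(Y(t_2)-Y(t_1)\big)/(t_2-t_1)$. If a query hits a root, output $1$.

**Proposition 2.2.** *Circle Count makes $O(\delta^{-1}\log n)$ queries. With probability at least $9/10$, its output lies between $\nu(c,r)$ and $\nu(c,e^\delta r)$. If these two numbers are equal, the output is always correct.*

The roots close to a sampled circle create noise. The next lemma shows that, for most radii, the roots the circle has already passed outweigh this noise.

**Lemma 2.3.** *For at most $n$ real numbers $s_j$, let $J(t)=\sum_j(t-s_j)_+$ and $S(t)=\sum_je^{-|t-s_j|}$. The set of $t$ with $S(t)>(1+J(t))/60$ has measure at most $121\ln(n+1)$.*

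*Proof.* The function $\varphi(u)=u_++\frac12e^{-|u|}$ satisfies $\varphi''=\frac12e^{-|u|}$ and $0\le\varphi'\le\min\{1,\varphi\}$. Hence $F=J+S/2$ satisfies $F''=S/2$ and $0\le F'\le\min\{n,F\}$. Therefore
$$\int_{\mathbb R}\frac{S}{2+2J+S}\,dt=\int_{\mathbb R}\frac{F''}{1+F}\,dt\le\int_{\mathbb R}\frac{F''}{1+F'}\,dt\le\ln(n+1).$$
On the set in question, the first integrand exceeds $1/121$. ∎

*Proof of Proposition 2.2.* Take $c=0$ and $r=1$. Write $\lambda^k=e^{s_\lambda+\mathrm i\theta_\lambda}$, with $s_\lambda=-\infty$ if $\lambda=0$. Since $\prod_j|\zeta^jz-\lambda|=|z^k-\lambda^k|$, we have
$$Y(t)=\text{const}+\sum_\lambda\Big(\max\{t,s_\lambda\}+\ln\big|1-e^{-|t-s_\lambda|}e^{\mathrm i(\theta-\theta_\lambda)}\big|\Big).\tag{1}$$

Call $\lambda$ a *middle* root if $0<s_\lambda<5L$. Let $n_0=\nu(0,1)$, and let $n_1$ be the number of middle roots, so that $n_0+n_1\le\nu(0,e^\delta)$. Define $J$ and $S$ from the numbers $s_\lambda$ of the middle roots. Put $T=t_2-t_1\ge L$ and $M=J(t_2)-J(t_1)$.

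Let $E$ be the contribution of the logarithms in (1) to $Y(t_2)-Y(t_1)$, summed over the middle roots. The other logarithms contribute at most $4ne^{-L}\le1$ in absolute value. So
$$\big|Y(t_2)-Y(t_1)-(n_0T+M+E)\big|\le1.\tag{2}$$

For $0\le q\le1$, the function $\ln|1-qe^{\mathrm i\theta}|=-\sum_{j\ge1}q^j\cos(j\theta)/j$ has mean square at most $\pi^2q^2/12\le q^2$. For fixed $t_1$ and $t_2$, the root mean square of $E$ over $\theta$ is therefore at most $S(t_1)+S(t_2)$.

The function $J$ is convex with $J(0)=0$, so $J(t_1)\le\frac23J(t_2)$ and hence $J(t_2)\le3M$. By Lemma 2.3 and the choice of $L$, with probability at least $99/100$,
$$S(t_1)+S(t_2)\le\frac{2(1+3M)}{60}\le\frac{1+M}{10}.$$
Chebyshev's inequality now gives $|E|\le1+M$ with overall probability at least $49/50$.

Reflecting the line by $t\mapsto5L-t$ exchanges the ranges of $t_1$ and $t_2$ and replaces $M$ by $n_1T-M$. So the same argument gives $|E|\le1+n_1T-M$ with probability at least $49/50$. When both bounds hold, (2) puts the quotient in step 3 within $2/L$ of $[n_0,n_0+n_1]$. If there are no middle roots, then $E=M=0$ and this always holds.

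It remains to account for rounding. With probability at least $49/50$, both $t_1$ and $t_2$ are at distance at least $L/(200n)$ from every $s_\lambda$. This is certain if there are no middle roots. As $k\le6L/\delta$, each query point is then at distance $\Omega(\delta/n)$ from every root. Moving it by a small multiple of $\delta^2/n^2$ changes $\ln|f|$ by at most $\delta/200$.

Allowing the same error in the oracle, the quotient changes by at most $2k\delta/(100L)\le0.12$. The nearest integer still lies in $[n_0,n_0+n_1]$. Only $O(\log(n/\delta))$ bits of $t_1$, $t_2$ and $\theta$ are needed. The failure probabilities sum to less than $1/10$. ∎

*Proof of Theorem 1.2.* Let $\rho$ be the desired modulus. We maintain an interval $[a,a+w]$ containing $\ln\max\{\rho,\varepsilon/2\}$, starting from $[\ln(\varepsilon/2),0]$.

In each round, run Circle Count with $c=0$, $r=e^{a+w/3}$ and $\delta=\min\{w/3,1\}$. A valid count of at least $\ell$ implies $\rho\le e^{a+2w/3}$, and we discard the upper third. A smaller valid count implies $\rho>r$, and we discard the lower third. When $w\le\varepsilon/2$, output $e^a$.

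There are $O(\log(1/\varepsilon))$ rounds. In the $j$-th round from the end, use the median of $O(j)$ counts, so that this round fails with probability at most $2^{-j}/10$. The number of queries is
$$\sum_jO\Big(j\log n\,\big(1+(2/3)^j/\varepsilon\big)\Big)=O(\varepsilon^{-1}\log n).\qquad∎$$

## 3 Finding all the roots

Circle Count, used within a subdivision, tells us where the roots are. It does not tell us how many to assign to each place. When the roots fill a region, every count has some slack, and the counts of neighboring discs need not fit together. We want a procedure in which each root distributes exactly one unit of nonnegative weight among nearby points.

To get one, we apply the same high order difference at every point of a common lattice. Let
$$G_t(x)=\frac1{4\pi t}e^{-|x|^2/4t},\qquad\tau=C_0L^2,\qquad R=\sqrt{8\tau L},$$
where the absolute constant $C_0\ge16$ is fixed in Lemma 3.4, before $C$ is chosen. The coefficients of the difference are
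$$w(x)=\Delta G_\tau(x)=\frac1\tau\Big(\frac{|x|^2}{4\tau}-1\Big)G_\tau(x),\qquad x\in\mathbb Z[\mathrm i],\quad|x|\le R.$$

> **Algorithm 3.1 (All Roots).**
>
> **Input:** the black box, $n$ and $\varepsilon$. Set $r=\varepsilon/21$ and $\eta=1/(4n)$.
>
> 1. **Locate.** Start with the half-open grid squares of side $1/8$ that meet $D(0,1)$. For each current square, with center $c$ and side $s$, run Circle Count on $(c,s,1/2)$ a total of $\Theta(\log(n/\varepsilon))$ times. Keep the square if some output is nonzero. If $2s>r$, split each kept square into four and repeat. Otherwise let $Z$ be the set of centers of the kept squares.
>
> 2. **Weigh.** Let $h$ be the largest power of two with $2Rh\le r$. Let $\mathcal L=h(x_0+\mathbb Z[\mathrm i])$, where the coordinates of $x_0$ are independent random $2L$-bit fractions. Let $P$ be the set of points of $\mathcal L$ within $2r$ of $Z$. For $y\in P$, compute
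> $$a(y)=\frac1{2\pi}\sum_{|x|\le R}w(x)\big(\ln|f(y+hx)|-\ln|f(y)|\big).$$
>
> 3. **Round.** Choose a maximal set of *centers* in $Z$ with pairwise distances greater than $4r$. Assign each $y\in P$ to a nearest center, and let $b_c$ be the sum of $a(y)$ over the points assigned to $c$. Join centers at distance at most $14r$. In each component, choose a spanning tree and a top vertex. With $T_c$ the subtree consisting of $c$ and its descendants, set
> $$q_c=\Big\lfloor\eta+\sum_{c'\in T_c}b_{c'}\Big\rfloor,\qquad m_c=q_c-\sum_{c'\text{ child of }c}q_{c'}.$$
>
> **Output:** the set $Z$, and each center $c$ with multiplicity $m_c$.

**Discussion.** The sum in step 2 is a quadrature rule for a function with $n$ logarithmic singularities, and its error can be far larger than $1$. We do not try to make that error small. We show that the error caused by a root only redistributes that root's own weight, without making any of it negative. The random shift serves only to keep the lattice from passing extremely close to a root.

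### 3.1 Analysis

We begin with step 1.

**Lemma 3.2.** *Step 1 makes $O(N\log^3(n/\varepsil on))$ queries. Always, $|Z|=O(N)$ and each point of $Z$ is within $r$ of a root in $D(0,2)$. With probability at least $19/20$, every root in $D(0,1)$ is within $r$ of $Z$.*

*Proof.* By the last assertion of Proposition 2.2, a kept square has a root within $e^{1/2}s<2s$ of its center. That root has modulus at most $1+\sqrt2/8+1/4<2$. Since $s=\Omega(\varepsilon)$, each of the $N$ covering discs accounts for $O(1)$ kept squares per level.

There are $O(\log(1/\varepsilon))$ levels, and each square costs $O(\log n\log(n/\varepsilon))$ queries. This gives the query bound.

A square containing a root is discarded only if all of its counts fail. There are at most $n$ such squares per level, so a union bound finishes the proof. ∎

We turn to step 2. Put $\Phi(x)=\frac1{2\pi}\ln|x|$. Then
$$a(y)=\sum_\lambda K\Big(\frac{\lambda-y}h\Big),\qquad\text{where}\quad K(u)=\sum_{|x|\le R}w(x)\big(\Phi(x-u)-\Phi(u)\big).\tag{3}$$

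Call a translate $U$ of $\mathbb Z[\mathrm i]$ *admissible* if all of its points have modulus at least $e^{-L}$. Call a quantity *negligible* if it is at most $L^{O(1)}e^{-2L}$ in absolute value. In the next two proofs we view the plane as $\mathbb R^2$, and $x+\mathrm iv$ denotes a point of $\mathbb C^2$.

**Fact 3.3.** *(i) Let $F$ be entire on $\mathbb C^2$, with*
$$|F(x+\mathrm iv)|\le L^{O(1)}e^{|v|^2/2L}(1+|x|)^3G_\tau(x)\quad\text{for }|v|\le L.$$
*Then $\sum_{|x|\le R}F(x)-\int_{\mathbb R^2}F$ is negligible.*

*(ii) There is an absolute constant $C_1$ such that $\sum_{u\in U}\int_0^{2L}G_t(u)\,dt\le C_1L$ for every admissible $U$.*

*Proof.* (i) The terms with $|x|>R$ have a negligible sum, because $R^2/4\tau=2L$. By Poisson summation, the full lattice sum equals $\int F+\sum_{j\in\mathbb Z^2\setminus0}\hat F(j)$. Shifting the integral defining $\hat F(j)$ by $-\mathrm iLj/|j|$ gives $|\hat F(j)|\le L^{O(1)}e^{L/2-2\pi L|j|}$. These bounds have a negligible sum.

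(ii) For $t\ge1$, we have $\sum_UG_t=O(1)$. For $t\le1$, the points of modulus at least $1/2$ also contribute $O(1)$. At most one point $u$ remains, and $\int_0^1G_t(u)\,dt=O(1+\ln(1/|u|))=O(L)$. ∎

**Lemma 3.4 (Main Technical Lemma).** *For every admissible $U$, there is a probability vector $p$ on $U$, supported in $|u|\le2R$, such that $|K(u)-p(u)|\le e^{-L}$ for all $u\in U$.*

*Proof.* Since $\Delta\Phi$ is the unit mass at the origin,
$$\Phi=\Phi_L-\Psi,\qquad\text{where}\quad\Phi_L=\Phi*G_L,\quad\Psi=\int_0^LG_t\,dt\ge0.$$
Let $W=\sum_{|x|\le R}w(x)$ and $H(u)=\sum_{|x|\le R}w(x)\Psi(x-u)$. Then
$$K(u)=\sum_{|x|\le R}w(x)\big(\Phi_L(x-u)-\Phi_L(u)\big)-H(u)+W\Psi(u).$$

*The smooth part.* We have $|G_t(x+\mathrm iv)|=e^{|v|^2/4t}G_t(x)$ and $|\nabla\Phi(x)|=1/(2\pi|x|)$. So $\Phi_L$ extends to an entire function whose gradient at $x+\mathrm iv$ is $O(e^{|v|^2/4L})$. Also, $\Phi_L$ is even.

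Consequently Fact 3.3(i) applies to $w$, and to $w(x)(\Phi_L(x-u)-\Phi_L(u))$ uniformly in $u$. The integral of $w$ is $0$. Integrating by parts, the integral of the second function is $(G_\tau*G_L)(u)=G_{\tau+L}(u)$. So $W$ is negligible, and by Fact 3.3(ii) so is $W\Psi(u)$. Thus, for all $u\in U$,
$$K(u)=G_{\tau+L}(u)-H(u)+\text{negligible}.\tag{4}$$

*The local part is dominated.* Let $|u|\le2R$, $|x|\le R$, $t\le L$ and $v=x-u$. We have $|w(x)|\le(2L/\tau)G_\tau(x)$ and $G_\tau(x)\le G_\tau(u)e^{|u||v|/2\tau}$. Moreover,
$$\frac{|u||v|}{2\tau}\le\frac{|v|^2}{8L}+\frac{L|u|^2}{2\tau^2}\le\frac{|v|^2}{8t}+\frac{16}{C_0}.$$
Since $G_t(v)e^{|v|^2/8t}=2G_{2t}(v)$, Fact 3.3(ii) gives
$$|H(u)|\le\frac{2eL}{\tau}G_\tau(u)\sum_x\int_0^{2L}G_t(x-u)\,dt\le\frac{2eC_1}{C_0}G_\tau(u).$$
Fix $C_0=\max\{16,4eC_1\}$. Then
$$|H(u)|\le\tfrac12G_\tau(u)\le G_{\tau+L}(u)\qquad\text{for }|u|\le2R.\tag{5}$$

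*The total mass.* For $|u|>2R$ and $|x|\le R$, we have $|x-u|\ge|u|/2$. Hence $\Psi(x-u)\le e^{-|u|^2/16L}$. It follows that the sum of $G_{\tau+L}(u)+|H(u)|$ over $|u|>2R$ is negligible.

Poisson summation gives $\sum_UG_{\tau+L}=1+\text{negligible}$. Since $U$ is invariant under lattice shifts, $\sum_UH=W\sum_U\Psi$, which is negligible.

So $G_{\tau+L}-H$, restricted to $|u|\le2R$, has total mass $1+\text{negligible}$, and it is nonnegative by (5). Normalize it to obtain $p$. By (4), $K-p$ is negligible, and hence at most $e^{-L}$ when $C$ is large. ∎

The last ingredient turns fractional weights into multiplicities.

**Lemma 3.5.** *Suppose that each of $\lambda_1,\dots,\lambda_m$, where $m\le n$, is within $r$ of $Z$, and that each point of $Z$ is within $r$ of one of them. Let $p_i$ be a probability vector on $P$ supported within $r$ of $\lambda_i$, and suppose that $\|a-\sum_ip_i\|_1\le\eta$. Then the $m_c$ are nonnegative and sum to $m$. The resulting multiset can be matched with $\lambda_1,\dots,\lambda_m$ so that matched points are within $21r$.*

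*Proof.* Let $\beta_c$ be the mass of $\sum_ip_i$ assigned to $c$, and write $\beta(X)=\sum_{c\in X}\beta_c$.

Each center $c$ is within $r$ of some $\lambda_i$. The support of $p_i$ is then within $2r$ of $c$, so all of it is assigned to $c$. Hence $\beta_c\ge1$, and there are at most $n$ centers.

Every point of $P$ is within $6r$ of its center. So the mass of $p_i$ goes to centers within $7r$ of $\lambda_i$, and these are pairwise adjacent. Therefore each component has integer $\beta$-mass.

Put $\phi_c=\beta(T_c)-q_c$. The argument of the floor defining $q_c$ lies in $[\beta(T_c),\beta(T_c)+2\eta]$. So $-2\eta\le\phi_c<1$, and $\phi_c=0$ at the top of each tree. We have
$$m_c=\beta_c-\phi_c+\sum_{c'\text{ child of }c}\phi_{c'}.$$
This shows that $\sum_cm_c=m$. It also shows that $m_c>-2\eta n=-1/2$, so the integer $m_c$ is nonnegative.

Let $X$ be a set of centers, and let $X'$ consist of $X$ and the children of its members. When we sum the last display over $X$, the terms from edges inside $X$ cancel. Using $\phi_{c'}<1\le\beta_{c'}$ for the children outside $X$, we get
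$$\sum_{c\in X}m_c\le\beta(X')+2\eta|X|\le\beta(X')+\tfrac12.$$
Every $\lambda_i$ that contributes to $\beta(X')$ is within $7r+14r$ of $X$. By integrality, at least $\sum_{c\in X}m_c$ of the $\lambda_i$ are within $21r$ of $X$. Hall's theorem gives the matching. ∎

**Putting it together.**

*Proof of Theorem 1.1.* Part (a) is Lemma 3.2.

For (b), a fixed root is within $he^{-L}$ of $\mathcal L$ with probability at most $9e^{-2L}$. So with probability at least $19/20$, the translate $(\lambda-\mathcal L)/h$ is admissible for every root $\lambda$. Assume that this event and the event in Lemma 3.2 both occur.

For each root $\lambda$, Lemma 3.4 gives a probability vector on $\mathcal L$ supported within $r$ of $\lambda$. If $|\lambda|\le1$, its support lies in $P$. If $|\lambda|>2$, its support misses $P$, because $P\subseteq D(0,1+3r)$.

Since $r/h=O(R)$, we have $|P|=O(NR^2)=O(NL^3)$, and $N\le n$. By (3),
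$$\Big\|a-\sum_{i\le m}p_i\Big\|_1\le|P|\,ne^{-L}\le\eta/2.$$
On the lattice, the differences of $\ln|f|$ in step 2 are $O(nL)$. So errors of $n^{-O(1)}$ in the answers and in the coefficients $w(x)$ add at most $\eta/2$. Lemma 3.5 now proves (b).

Step 2 queries only lattice points within $3r$ of $Z$, and there are $O(NL^3)$ of these. ∎

If nearby points are found by sorting them into grid cells, the algorithm uses $N\operatorname{polylog}(n/\varepsilon)$ arithmetic operations besides its queries.

### 3.2 Computing the eigenvalues of a matrix

*Proof of Theorem 1.4.* Assume $A\ne0$. Let $\gamma$ be a power of two between $\|A\|_\infty$ and $2\|A\|_\infty$. Apply Theorems 1.1 and 1.2, with accuracy $\varepsilon/2$, to $f(z)=\det(\gamma zI-A)$. They make $\tilde O(\varepsilon^{-2})$ and $\tilde O(\varepsilon^{-1})$ queries respectively. After clearing denominators, each query is the determinant of a matrix of Gaussian integers with $O(b+\log(n/\varepsilon))$ bits.

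Suppose that $A_{ij}=0$ for $|i-j|>d$, and expand the determinant row by row. In a nonzero term, the columns used by the first $i$ rows include all columns up to $i-d$ and none beyond $i+d$. They are therefore described by a subset of $2d$ columns. This subset also determines the sign contributed by the next row.

So the determinant is an entry of a product of $n$ matrices of dimension at most $4^d$. A balanced product tree computes it exactly in $\tilde O(nb)$ bit operations.

For a dense matrix, use $|\det((x+\mathrm iy)I-A)|^2=\det((xI-A)^2+y^2I)$. Storjohann's Las Vegas algorithm [Sto05] computes the determinant of an $n\times n$ matrix of $b$-bit integers in an expected $\tilde O(n^\omega b)$ bit operations. ∎

## 4 Lower bounds

*Proof of Theorem 1.3(a).* Answer all queries according to $z^n$. After $k<n$ queries $z_1,\dots,z_k$, every polynomial $z^n+c\prod_i(z-z_i)$ is consistent with the answers. Its largest root modulus is continuous in $c$, vanishes at $c=0$, and is unbounded. So the answers are consistent with both modulus $0$ and modulus $1$. ∎

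For randomized algorithms, we let $f$ depend affinely on a vector $\xi$ of independent standard complex Gaussians. A query then reveals one linear functional of $\xi$. We stop the algorithm after $k$ queries, even on inputs that violate the promise. The following standard fact is proved by orthonormalizing the functionals in the order in which they are queried.

**Fact 4.1.** *Suppose that a deterministic algorithm adaptively observes $k$ linear functionals of $\xi$. Let $\Pi$ be the orthogonal projection onto the span of the vectors representing them.*

*(i) Conditioned on the transcript, $\xi$ is Gaussian with covariance $I-\Pi$.*

*(ii) If the mean of $\xi$ is changed from $0$ to $\mu$, the density of the transcript is multiplied by $\exp\big(\|\Pi\xi\|^2-\|\Pi(\xi-\mu)\|^2\big)$.*

### 4.1 All roots

*Proof of Theorem 1.3(b).* Let $q=\lfloor\min\{\sqrt{n/3},\,10^{-6}/\varepsilon\}\rfloor$, $M=q^2$, $s=1/(2q)$ and $\kappa=10^{-6}$. Let $a_1,\dots,a_M$ be a $q\times q$ grid of spacing $s$ centered at $0$, so that $|a_j|<1/2$. Take
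$$f(z)=(z-1)^{n-3M}\prod_j(z-a_j)^3\cdot\Big(1+\kappa s^3\sum_j\frac{\xi_j}{(z-a_j)^3}\Big).$$
This is monic of degree $n$. For $|z|\ge1$, the last factor differs from $1$ by at most $8\kappa s^3\sum_j|\xi_j|$, which has expectation at most $\kappa$. So the promise holds with probability at least $1-\kappa$.

Fix $j$, and let $H(z)=\kappa s^3\sum_{l\ne j}\xi_l(z-a_l)^{-3}$. The expected maximum of $|H|$ on $D(a_j,s/2)$ is at most $8\kappa\sum_{x\in\mathbb Z^2\setminus0}|x|^{-3}\le112\kappa$. So with probability at least $0.98$, we have $|\xi_j|\le3$ and $|H|\le1/100$ on this disc.

In that case, Rouché's theorem gives exactly three roots in the disc. In the coordinate $u=100(z-a_j)/s$, they satisfy $u^3=-\xi_j/(1+H)$. Hence $|u|\le1.45$ and $|u^3+\xi_j|\le0.04$.

A distance $\varepsilon$ in $z$ is at most $10^{-3}$ in $u$. If the algorithm succeeds, its output point $\hat u$ nearest to $a_j$ is therefore within $10^{-3}$ of one of these three roots, and $|\hat u^3+\xi_j|\le0.05$. Thus, for a uniformly random $j$, the algorithm determines $\xi_j$ to within $0.05$ with probability more than $1/2$.

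Now suppose that $k\le M/10$, and fix the algorithm's random bits. Since $\operatorname{tr}\Pi\le k$, at most $M/5$ indices have $\Pi_{jj}>1/2$. For every other index, Fact 4.1(i) bounds the conditional density of $\xi_j$ by $2/\pi$. So the probability of determining $\xi_j$ is at most $1/5+2(0.05)^2<1/2$. This contradiction shows that $k>M/10$. ∎

### 4.2 The largest modulus

Let $\delta=5\varepsilon\le1/4$. We show that it is hard to distinguish largest modulus at most $1$ from largest modulus in $[e^\delta,2]$. Halving the roots then gives Theorem 1.3(c).

We work with the reversed polynomial $z^nf(1/z)$, and hide one of its roots inside a thin sector. Set
$$T=n\delta,\qquad\alpha=\frac{6\delta}{\ln T},\qquad A=T^{2/3},\qquad m=\lceil3A/\alpha\rceil.$$
As $T\ge\ln^7n$, we have $m=o(n)$, $(\ln n)/\alpha=o(n)$, $1/n\le\alpha\le\delta$ and $\sqrt A\ge(\ln n)^{7/3}$. We use a truncated Mittag-Leffler function:
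$$E(z)=\sum_{j=0}^{m-1}\frac{(A^\alpha z)^j}{\Gamma(1+j\alpha)},\qquad h(z)=\alpha e^{-\sqrt A}\big(E(z)-1\big).$$

Let $\mathcal H_\rho$ be the Hankel contour, which comes from $-\infty$ below the negative axis, follows the circle $|v|=\rho$, and returns above the axis. Put $t=t(v)=(v/A)^\alpha$, so that $|\arg t|\le\pi\alpha$. Hankel's formula for $1/\Gamma$ gives
$$E(z)=\frac1{2\pi\mathrm i}\int_{\mathcal H_{eA}}\frac{e^v}{v}\cdot\frac{1-(z/t)^m}{1-z/t}\,dv.$$
Split the numerator, and move the first term to $\mathcal H_1$. If $z=0$ or $|\arg z|>\pi\alpha$, no pole is crossed, and
$$E(z)=\int\frac{d\mu_1}{1-z/t}+z^m\int\frac{d\mu_2}{1-z/t}.\tag{6}$$
Here $d\mu_1=e^v\,dv/(2\pi\mathrm iv)$ on $\mathcal H_1$, and $d\mu_2=-e^vt^{-m}\,dv/(2\pi\mathrm iv)$ on $\mathcal H_{eA}$. Both measures have total variation $O(1)$. For $\mu_2$ this holds because $|t^{-m}|\le e^{-3A}$ on its contour.

**Lemma 4.2.** *Let $V$ be a polynomial with $|V|\le n^{-1/2}$ on $D(0,1)$. For large $n$, the polynomial $1+V-h$ has a root in $D(0,e^{-\delta})$ and none in $D(0,1/2)$.*

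*Proof.* Let $z=(u/A)^\alpha$ with $|u-\sqrt A|\le2$, so that $|z|<1$. Moving the contour now crosses the pole $v=u$, which adds $e^u/\alpha$ to the right side of (6).

On both contours, $z/t=e^{\alpha(\ln u-\ln v)}$, where $\ln u-\ln v$ has modulus at least $1$ and imaginary part at most $\pi+1$ in absolute value. So $|1-z/t|=\Omega(\alpha)$, and
$$h(z)=e^{u-\sqrt A}+o(1).$$

By Rouché's theorem, $1+V-h$ has a root with $|u-\sqrt A|\le1$. Its modulus is at most $e^{-2\delta}(1+A^{-1/2})^\alpha\le e^{-\delta}$.

The value $u=\sqrt A-2$ corresponds to a real point $z>1/2$, at which $h=e^{-2}+o(1)$. Since $h$ has nonnegative coefficients, $|h|\le e^{-2}+o(1)$ on $D(0,1/2)$. ∎

The next lemma says that, at points outside the sector, $h$ agrees exactly with a polynomial that has tiny coefficients.

**Lemma 4.3.** *Let $z_1,\dots,z_k$ be nonzero, and put $\psi_i=|\arg z_i|$ and $d_i=\lceil\pi/\psi_i\rceil$. Suppose that every $\psi_i\ge10\alpha$ and that $\sum_id_i\le(\ln n)/\alpha$. For large $n$, there is a polynomial $g$ of degree less than $n$ with $g(0)=0$, with $g(z_i)=h(z_i)$ for all $i$, and with coefficient vector of norm at most $n^{-5}$.*

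*Proof.* The directions of $1,z_i,\dots,z_i^{d_i}$ leave no gap larger than $\pi$, so $0$ lies in the convex hull of these points. Hence there is a polynomial $B_i$ of degree at most $d_i$, with nonnegative coefficients summing to $1$, such that $B_i(z_i)=0$.

If $|\arg t|\le\pi\alpha$, the terms of $B_i(t)$ lie in a sector of angle $\pi\alpha d_i\le2$. Therefore
$$|B_i(t)|\ge\cos(\pi\alpha d_i/2)\,B_i(|t|)\ge e^{-2\alpha d_i}B_i(|t|).$$

Let $B(z)=z\prod_iB_i(z)$ and $d=1+\sum_id_i$, so that $\alpha d\le2\ln n$. Define the polynomial
$$Q_t(z)=\frac{1-B(z)/B(t)}{1-z/t}=\frac t{B(t)}\cdot\frac{B(t)-B(z)}{t-z}.$$
It equals $1/(1-z/t)$ at $0$ and at each $z_i$. On both contours, $|t|\ge A^{-\alpha}$. So the absolute values of its coefficients sum to at most
$$\frac{d\,B(\max\{1,|t|\})}{|B(t)|}\le d\,e^{2\alpha d}A^{\alpha d}=e^{O(\ln^2n)}.$$

By (6), the polynomial $\tilde E=\int Q_t\,d\mu_1+z^m\int Q_t\,d\mu_2$ agrees with $E$ at $0$ and at each $z_i$. Its degree is less than $m+d<n$. Take $g=\alpha e^{-\sqrt A}(\tilde E-1)$. Its norm is at most $e^{O(\ln^2n)-\sqrt A}\le n^{-5}$. ∎

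*Proof of Theorem 1.3(c).* Let $\theta$ be a uniformly random angle, and let $h_\theta(z)=h(e^{-\mathrm i\theta}z)$ and $V(z)=n^{-2}\sum_{j=1}^n\xi_jz^j$. Consider two distributions for $z^nf(1/z)$:
$$\mathcal D_0:\ 1+V,\qquad\qquad\mathcal D_1:\ 1+V-h_\theta.$$
In both cases $f$ is monic of degree $n$.

With probability at least $1-1/n$, we have $\|\xi\|\le n$, and hence $|V|\le n^{-1/2}$ on $D(0,1)$. The largest root modulus of $f$ is then at most $1$ under $\mathcal D_0$. By Lemma 4.2, it lies in $[e^\delta,2]$ under $\mathcal D_1$.

A query to $f$ at a nonzero point is a query to the reversed polynomial at a nonzero point. A query at $0$ reveals the coefficient of $z^n$. That coefficient is zero in $h$ and in the polynomial $g$ of Lemma 4.3, so such a query does not affect what follows.

Suppose that an algorithm makes $k\le1/(100\alpha)$ queries, and fix its random bits. Under $\mathcal D_0$, its query points $z_i$ are independent of $\theta$. Call $\theta$ *good* if the points $e^{-\mathrm i\theta}z_i$ satisfy the hypotheses of Lemma 4.3.

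The probability that some $\psi_i<10\alpha$ is at most $10k\alpha/\pi\le0.04$. For each $i$,
$$\mathbb E\big[d_i\,\mathbf 1_{\psi_i\ge10\alpha}\big]\le\int_{10\alpha}^\pi\frac{2\,d\psi}\psi\le2\ln n.$$
By Markov's inequality, $\theta$ is good with probability at least $0.94$.

For fixed $\theta$, the distribution $\mathcal D_1$ is obtained from $\mathcal D_0$ by giving $\xi$ the mean $\mu=-n^2h_\theta$, where $h_\theta$ is identified with its coefficient vector. If $\theta$ is good, then $h_\theta$ and a rotation of $g$ agree on every queried functional, so $\|\Pi\mu\|\le n^{-3}$. If also $\|\xi\|\le n$, the likelihood ratio in Fact 4.1(ii) is at least $1-o(1)$. Averaging over $\theta$ and the random bits,
$$\Pr_{\mathcal D_1}[\text{answer is ``at most }1\text{''}]\ \ge\ \Pr_{\mathcal D_0}[\text{answer is ``at most }1\text{''}]-0.06-o(1).$$

For a correct algorithm, the left side is at most $1/3+o(1)$, and the probability on the right is at least $2/3-o(1)$. This is a contradiction. Hence $k>1/(100\alpha)=\Omega(\varepsilon^{-1}\log(n\varepsilon))$. ∎
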